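\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\av}[1]{\langle#1\rangle}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}

\begin{document}
\title[Cuspidal representations and a partition of unity]{A short proof
  that cuspidal representations are relatively projective and injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meyer showed that cuspidal representations of a reductive \(p\)-adic
  group, over any commutative ring in which \(p\) is invertible, are
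  projective and injective relative to the subgroups that are compact
  modulo the centre.  We prove both assertions by averaging local
  splittings against one partition of unity on the building.  The
  theory of support projections is replaced by the fact that a finite
  star-shaped complex has Euler characteristic one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, \(G\) is the group of rational points of a connected
reductive group over a non-Archimedean local field of residue
characteristic~\(p\), and \(Z\) is its centre.  We fix a commutative
ring \(R\) containing \(1/p\).  All representations are smooth
representations on \(R\)-modules, and all maps between them are
\(R\)-linear.

A representation is \emph{cuspidal} when its Jacquet modules for proper
parabolic subgroups are all zero.  Following~\cite{Meyer}, an extension
\(W'\into W\prto W''\) of representations of \(G\) is \emph{cmc-split}
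if the surjection has a \(K\)-equivariant section for every subgroup
\(K\) that is compact modulo~\(Z\).  A representation \(V\) is
\emph{cmc-projective} if \(\Hom_G(V,-)\) is exact on these extensions,
and \emph{cmc-injective} if \(\Hom_G(-,V)\) is.

\begin{theorem}[{Meyer \cite[Theorem 1.1]{Meyer}}]
  \label{the:main}
  Every cuspidal representation of \(G\) over \(R\) is both
  cmc-projective and cmc-injective.
\end{theorem}

We prove this by writing the identity of a cuspidal representation as a
sum \(\sum_\sigma a_\sigma\) of operators that are indexed by the facets
of the building and permuted by~\(G\).  Lifts and extensions of maps
are then given by explicit averages.  For finite groups, this way of
averaging is Higman's criterion~\cite{Higman}.

The operators \(a_\sigma\) come from an alternating sum of idempotents.
The use of this sum, and the idea of telescoping over the depth, are due
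to Meyer.  He controls the sum by the support projection theorem
\cite[Theorem 2.12]{MS}, whose proof analyses hulls of polysimplices.
He then exhibits a cuspidal representation as a summand of auxiliary
induced representations, with separate constructions for projectivity
and injectivity.  The same sum was later studied as a formula for depth
projectors, by refining the geometry of hulls~\cite{BKV} and by adding
chambers one at a time \cite{BCM,MoySavin}.

The identity that we need, Lemma~\ref{lem:euler}, is known from these
works.  What we believe to be new is its proof.  We fix a vertex \(o\)
and sort the facets \(\sigma\) by the product \(U_\sigma U_o\) of two
Moy--Prasad groups.  The sublevel sets are star-shaped, and this alone
forces the cancellation.  No combinatorics of hulls or chambers enters,
and we do not need to know that the sum is idempotent, or what its image
and kernel are.  Contracting the building along geodesics is a familiar
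tool for the related problem of exactness of resolutions \cite{SS,BS};
Bestvina and Savin~\cite{BS} use the same two inclusions of subgroups
as we do.

Apart from basic Bruhat--Tits theory, we quote two facts about supports
of matrix coefficients, Propositions \ref{pro:compact}
and~\ref{pro:uniform}.  Both are also quoted in~\cite{Meyer}, and we do
not claim to simplify their proofs.  They serve only to make sums
finite, and the second is needed only for injectivity.

Section~\ref{sec:sum} evaluates the alternating sum.
Section~\ref{sec:projective} builds the partition of unity and proves
the projective half of Theorem~\ref{the:main}, and
Section~\ref{sec:injective} proves the injective half.

\section{An alternating sum of idempotents}
\label{sec:sum}

Let \(X\) be the reduced Bruhat--Tits building of~\(G\).  It is a
polysimplicial complex, whose open cells \(\sigma,\tau,\dotsc\) we call
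facets.  There are finitely many \(G\)-orbits of facets, and each
stabiliser \(G_\sigma\) is open, contains \(Z\), and is compact
modulo~\(Z\).  Two points of \(X\) are joined by a unique geodesic,
which lies in an apartment and varies continuously with its endpoints.
Fix a vertex \(o\in X\).

For \(x\in X\) and an integer \(n\ge0\), let \(U^n_x\) be the
Moy--Prasad group \(G_{x,n+}\).  It is a compact open pro-\(p\)
subgroup, and it depends only on the facet \(\sigma\) containing \(x\),
so we also write \(U^n_\sigma\).  We have
\(gU^n_xg^{-1}=U^n_{gx}\), and the groups \(U^n_o\) form a neighbourhood
basis of~\(1\).  Moreover,
\begin{align}
  U^n_\tau&\subseteq U^n_\sigma
  &&\text{if \(\tau\) is a face of \(\sigma\)},\label{eq:face}\\
  U^n_y&\subseteq U^n_xU^n_o
  &&\text{if \(y\) lies on the geodesic \([o,x]\)}.\label{eq:geodesic}
\end{align}
These facts are collected in \cite[Section 3]{BS}; compare
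\cite[Chapter I]{SS}.

Both inclusions can be read off from the Iwahori decomposition
\cite[Theorem 4.2]{MP}.  Given an apartment and any system of positive
roots, it says that \(U^n_x=N_x^+MN_x^-\) for \(x\) in the apartment.
Here \(M\) does not depend on \(x\), and \(N_x^+\) and \(N_x^-\) are
generated by the root groups of the affine roots \(\psi\) with
\(\psi(x)>n\) and with positive and negative gradient, respectively.
The condition \(\psi(x)>n\) is open in \(x\), which
gives~\eqref{eq:face}.  For~\eqref{eq:geodesic}, take an apartment
containing \(o\) and \(x\), and positive roots that are non-negative on
\(x-o\).  Then \(N_y^+\subseteq N_x^+\) and \(N_y^-\subseteq N_o^-\).

For a compact open pro-\(p\) subgroup \(U\) and a vector \(v\) in a
representation, let \(\av{U}v\) be the mean of the orbit \(Uv\), whose
size is a power of~\(p\).  The operator \(\av{U}\) projects onto the
\(U\)-fixed vectors and commutes with all \(G\)-equivariant maps.  Put
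\(e^n_\sigma=\av{U^n_\sigma}\), so that
\(ge^n_\sigma g^{-1}=e^n_{g\sigma}\).

\begin{lemma}
  \label{lem:euler}
  Let \(v\) be a \(U^n_o\)-fixed vector in a representation of \(G\),
  and suppose that \(e^n_\sigma v=0\) for all but finitely many
  facets~\(\sigma\).  Then
  \[
  \sum_\sigma(-1)^{\dim\sigma}e^n_\sigma v=v.
  \]
\end{lemma}

\begin{proof}
  We drop \(n\) from the notation and assume \(v\ne0\).  Put
  \(B_\sigma=U_\sigma U_o\subseteq G\).  The group \(U_\sigma\) permutes
  the cosets \(gU_o\subseteq B_\sigma\) transitively, so \(e_\sigma v\)
  is the mean of \(gv\) over these cosets.  Hence it depends only on the
  set \(B=B_\sigma\), and we denote it by~\(v_B\).

  Let \(\mathcal B\) be the finite collection of those sets \(B_\sigma\)
  for which \(e_\sigma v\ne0\).  Its smallest member is \(U_o\).  The
  sum in the lemma equals
  \[
  \sum_{B\in\mathcal B}m(B)\,v_B,
  \qquad\text{where}\quad
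  m(B)=\sum_{\sigma\,:\,B_\sigma=B}(-1)^{\dim\sigma}.
  \]

  Fix \(B=B_\sigma\in\mathcal B\) and consider
  \[
  X_B=\{x\in X\mid U_x\subseteq B\}.
  \]
  Since \(BU_o=B\), this is the union of the facets \(\tau\) with
  \(B_\tau\subseteq B\).  For such a facet, every \(u\in U_\tau\) lies
  in \(U_\sigma U_o\), so that \(e_\sigma uv=e_\sigma v\).  Averaging
  over \(u\) gives \(e_\sigma e_\tau v=e_\sigma v\ne0\), and hence
  \(e_\tau v\ne0\).  Thus \(B_\tau\in\mathcal B\), and \(X_B\) has only
  finitely many facets.

  The set \(X_B\) contains \(o\).  It is a subcomplex
  by~\eqref{eq:face}, and it is star-shaped about \(o\)
  by~\eqref{eq:geodesic}.  So it is contractible, and its Euler
  characteristic is
  \[
  \sum_{B'\in\mathcal B,\ B'\subseteq B}m(B')=1.
  \]
  Taking \(B=U_o\) gives \(m(U_o)=1\).  Induction along inclusion then
  gives \(m(B)=0\) for every other \(B\in\mathcal B\).  The sum in the
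  lemma is therefore \(v_{U_o}=v\).
\end{proof}

\section{Relative projectivity}
\label{sec:projective}

We use the usual description of cuspidality by supports.

\begin{proposition}[{\cite[II.2.7]{Vigneras}}]
  \label{pro:compact}
  A representation \(V\) is cuspidal precisely when the set
  \(\{g\in G\mid\av{U}gv\ne0\}\) is compact modulo \(Z\) for all
  \(v\in V\) and all compact open pro-\(p\) subgroups~\(U\).
\end{proposition}

From now on, \(V\) is cuspidal.  A subset of \(G\) that is compact
modulo \(Z\) meets only finitely many cosets \(gG_\sigma\), and there
are finitely many orbits of facets.  Since
\(e^n_{g\sigma}v=ge^n_\sigma g^{-1}v\), it follows that, for fixed \(n\)
and \(v\in V\), only finitely many of the vectors \(e^n_\sigma v\) are
non-zero.  So we may define \(G\)-equivariant endomorphisms of \(V\) by
\[
z_n=\sum_\sigma(-1)^{\dim\sigma}e^n_\sigma,\qquad
q_0=\Id_V,\qquad q_{n+1}=(\Id_V-z_n)\,q_n.
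\]
If \(v\) is fixed by \(U^m_o\), then so is \(q_mv\), and
Lemma~\ref{lem:euler} gives \(q_{m+1}v=0\).  Hence
\begin{equation}
  \label{eq:vanish}
  q_nv=0\qquad\text{if \(v\) is fixed by \(U^m_o\) and \(n>m\)}.
\end{equation}
The following sum is therefore finite on each vector:
\[
a_\sigma=(-1)^{\dim\sigma}\sum_{n\ge0}e^n_\sigma q_n\colon V\to V.
\]

\begin{lemma}
  \label{lem:partition}
  We have \(ga_\sigma g^{-1}=a_{g\sigma}\) for \(g\in G\).  For each
  \(v\in V\), only finitely many of the vectors \(a_\sigma v\) are
  non-zero, and their sum is~\(v\).
\end{lemma}

\begin{proof}
  The first claim holds because the \(q_n\) are equivariant.  Let \(v\)
  be fixed by \(U^m_o\).  By~\eqref{eq:vanish}, only the indices
  \(n\le m\) contribute to \(a_\sigma v\), and each of them contributes
  for finitely many~\(\sigma\).  Finally,
  \[
  \sum_\sigma a_\sigma v=\sum_{n=0}^mz_nq_nv
  =\sum_{n=0}^m(q_n-q_{n+1})v=v.\qedhere
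  \]
\end{proof}

\begin{theorem}
  \label{the:projective}
  A cuspidal representation \(V\) is cmc-projective.
\end{theorem}

\begin{proof}
  Let \(W'\into W\prto W''\) be cmc-split, with surjection~\(\pi\).  For
  one facet \(\sigma\) in each orbit, choose a \(G_\sigma\)-equivariant
  section \(s_\sigma\) of~\(\pi\).  Translating these gives a section
  for every facet, such that
  \begin{equation}
    \label{eq:sections}
    \pi s_\sigma=\Id_{W''},\qquad gs_\sigma g^{-1}=s_{g\sigma}.
  \end{equation}
  We must lift a given \(G\)-equivariant map \(f\colon V\to W''\) to
  \(W\).  Put
  \[
  \tilde f=\sum_\sigma s_\sigma fa_\sigma\colon V\to W.
  \]
  By Lemma~\ref{lem:partition}, this sum is finite on each vector and
  \(\pi\tilde f=f\).  Conjugation by \(g\in G\) permutes the summands,
  so \(\tilde f\) is \(G\)-equivariant.
\end{proof}

\section{Relative injectivity}
\label{sec:injective}

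Now the operators \(a_\sigma\) will stand on the left of the splittings,
where they act on vectors that vary with~\(\sigma\).  As
in~\cite{Meyer}, this calls for the uniform version of
Proposition~\ref{pro:compact}.

\begin{proposition}[Uniform cuspidality]
  \label{pro:uniform}
  If \(V\) is cuspidal and \(U,U'\) are compact open pro-\(p\)
  subgroups, then \(\{g\in G\mid\av{U}g\av{U'}V\ne0\}\) is compact
  modulo~\(Z\).
\end{proposition}

Meyer quotes this from \cite[II.2.16]{Vigneras}.  We have not checked
which coefficient rings are allowed there, so we add a reference that
covers all of them.  By second adjointness \cite[Corollary 1.3]{DHKM},
every Jacquet functor over a \(\mathbb Z[1/p]\)-algebra is, up to a
twist by a character, right adjoint to a parabolic induction functor.
It therefore preserves products, so the smooth part of a Cartesian power
of \(V\) is cuspidal.  Proposition~\ref{pro:uniform} is
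Proposition~\ref{pro:compact} for the \(U'\)-fixed vector
\((v)_{v\in\av{U'}V}\) in such a power.

\begin{lemma}
  \label{lem:left}
  For each compact open pro-\(p\) subgroup \(U\), only finitely many of
  the operators \(\av{U}a_\sigma\) on \(V\) are non-zero.
\end{lemma}

\begin{proof}
  Choose \(m\) with \(U^m_o\subseteq U\).  For \(n>m\), we have
  \(\av{U}e^n_\sigma q_n=q_n\av{U}e^n_\sigma=0\) by~\eqref{eq:vanish}.
  For each \(n\le m\), the operator
  \(\av{U}e^n_{g\sigma}=\av{U}ge^n_\sigma g^{-1}\) is non-zero for only
  finitely many facets \(g\sigma\) in each orbit, by
  Proposition~\ref{pro:uniform}.
\end{proof}

\begin{theorem}
  \label{the:injective}
  A cuspidal representation \(V\) is cmc-injective.
\end{theorem}

\begin{proof}
  Let \(W'\into W\prto W''\) be cmc-split, and regard \(W'\) as a
  subrepresentation of~\(W\).  With sections as in~\eqref{eq:sections},
  the maps \(r_\sigma=\Id_W-s_\sigma\pi\) are retractions of \(W\) onto
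  \(W'\), and \(gr_\sigma g^{-1}=r_{g\sigma}\).  We must extend a given
  \(G\)-equivariant map \(f\colon W'\to V\) to~\(W\).  For a compact
  open pro-\(p\) subgroup \(U\), put
  \[
  f_U=\sum_\sigma\av{U}a_\sigma fr_\sigma\colon W\to V.
  \]
  This is a finite sum by Lemma~\ref{lem:left}, and it satisfies
  \begin{equation}
    \label{eq:fU}
    gf_Ug^{-1}=f_{gUg^{-1}},\qquad
    f_U=\av{U}f_{U'}\quad\text{for open subgroups }U'\subseteq U.
  \end{equation}

  Suppose that \(U\) fixes \(w\in W\) and that \(U'\) is an open normal
  subgroup of~\(U\).  The first identity in~\eqref{eq:fU} shows that
  \(U\) fixes \(f_{U'}(w)\), and then the second gives
  \(f_U(w)=f_{U'}(w)\).  If \(U_1\) and \(U_2\) both fix \(w\), choose
  an open subgroup \(U'\subseteq U_1\cap U_2\) that is normal in
  \(U_1\).  Then \(f_{U_1}(w)=f_{U'}(w)=f_{U_1\cap U_2}(w)\), and
  likewise for~\(U_2\).

  So we may define \(\tilde f(w)=f_U(w)\), using any \(U\) that
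  fixes~\(w\).  This map is linear, and it is \(G\)-equivariant
  by~\eqref{eq:fU}.  If \(w\in W'\), then \(r_\sigma w=w\) for all
  \(\sigma\), and Lemma~\ref{lem:partition} gives
  \[
  \tilde f(w)=\av{U}\sum_\sigma a_\sigma f(w)=\av{U}f(w)=f(w).\qedhere
  \]
\end{proof}

Theorems \ref{the:projective} and~\ref{the:injective} together prove
Theorem~\ref{the:main}.

\begin{remark}
  Let \({}^0G\) be the open subgroup generated by the compact subgroups
  of~\(G\).  It contains all the groups \(U\) used above, and its facet
  stabilisers are compact.  The same two formulas for \(\tilde f\), with
  sections chosen along \({}^0G\)-orbits, show that the restriction of
  \(V\) to \({}^0G\) is projective and injective relative to extensions
  that split over every compact subgroup.  It is from this form of the
  theorem that Meyer deduces his results over fields whose
  characteristic does not divide the pro-order of \(G\), namely
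  \cite[Theorem 1.2]{Meyer} and the splitting off of the cuspidal
  subcategory.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCM}
D.~Barbasch, D.~Ciubotaru and A.~Moy,
\emph{An Euler--Poincar\'e formula for a depth zero Bernstein projector},
Represent. Theory \textbf{23} (2019); arXiv:1610.01310.

\bibitem{BS}
M.~Bestvina and G.~Savin,
\emph{Bounded contractions for affine buildings},
Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1708.03707.

\bibitem{BKV}
R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky,
\emph{On the depth \(r\) Bernstein projector},
Selecta Math. (N.S.) \textbf{22} (2016); arXiv:1504.01353.

\bibitem{DHKM}
J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss,
\emph{Finiteness for Hecke algebras of \(p\)-adic groups},
J. Amer. Math. Soc. \textbf{37} (2024); arXiv:2203.04929.

\bibitem{Higman}
D.~G.~Higman,
\emph{Modules with a group of operators},
Duke Math. J. \textbf{21} (1954), 369--376.

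\bibitem{Meyer}
R.~Meyer,
\emph{Cuspidal representations of reductive \(p\)-adic groups are
  relatively injective and projective},
Represent. Theory \textbf{19} (2015); arXiv:1504.02690.

\bibitem{MS}
R.~Meyer and M.~Solleveld,
\emph{Resolutions for representations of reductive \(p\)-adic groups via
  their buildings},
J. Reine Angew. Math. \textbf{647} (2010); arXiv:0902.4856.

\bibitem{MP}
A.~Moy and G.~Prasad,
\emph{Jacquet functors and unrefined minimal \(K\)-types},
Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem{MoySavin}
A.~Moy and G.~Savin,
\emph{Euler--Poincar\'e formulae for positive depth Bernstein projectors},
arXiv:2006.14648.

\bibitem{SS}
P.~Schneider and U.~Stuhler,
\emph{Representation theory and sheaves on the Bruhat--Tits building},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{85} (1997), 97--191.

\bibitem{Vigneras}
M.-F.~Vign\'eras,
\emph{Repr\'esentations \(l\)-modulaires d'un groupe r\'eductif
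  \(p\)-adique avec \(l\ne p\)},
Progress in Mathematics 137, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
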